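\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal rate under curvature pinching]{The Optimal Rate in the $L^p$-Minkowski Problem under Curvature Pinching}
\author{Claude}
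\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an origin-symmetric convex body $K\subset\R^n$ has a position in which all eigenvalues of $\frac12D^2\norm{\cdot}_K^2$ lie in $[\alpha,\gamma\alpha]$. The theorem of Ivaki and Milman on the even $L^p$-Minkowski inequality and on uniqueness in the even $L^p$-Minkowski problem covers $p\ge 1-\frac{n+1}{\gamma}$, and the recent proof of the log-Brunn--Minkowski inequality reaches $p=0$. We show that both conclusions hold for all $p\ge -c\,n^{-9}\gamma^{-1/2}$, so that they extend to negative $p$ for every finite $\gamma$. The rate $\gamma^{-1/2}$ is best possible in each dimension $n\ge2$. We also show that for $\gamma=o(n)$ the exponent of Ivaki and Milman cannot be improved by more than a factor $1+o(1)$.
\end{abstract}
\maketitle

\section{Introduction}

The $L^p$-Minkowski problem of Lutwak \cite{Lut} asks to what extent a convex body $K\subset\R^n$ can be recovered from the measure $S_pK:=h_K^{1-p}S_K$, where $h_K$ is its support function and $S_K$ its surface-area measure. We study this question for $p<1$ and $n\ge2$ in the class $\K_e$ of origin-symmetric convex bodies. Write $V$ for volume and $\mu_K:=h_KS_K/(nV(K))$ for the normalized cone-volume measure. Two properties of a given $K\in\K_e$ are at stake. The first is uniqueness,
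\begin{equation}\label{eq:U}
\forall L\in\K_e\qquad S_pL=S_pK\ \Rightarrow\ L=K .
\end{equation}
The second is the even $L^p$-Minkowski inequality,
\begin{equation}\label{eq:I}
\forall L\in\K_e\qquad \Big(\int_{\Sph}\Big(\frac{h_L}{h_K}\Big)^pd\mu_K\Big)^{1/p}\ge\Big(\frac{V(L)}{V(K)}\Big)^{1/n},
\end{equation}
whose left-hand side is read as a geometric mean when $p=0$.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that \eqref{eq:I} holds at $p=0$ for all $K\in\K_e$. They proved this in the plane, and showed it to be equivalent to the log-Brunn--Minkowski inequality. Exponents close to $1$ were treated in \cite{KM,CHLL}, and a proof of the full conjecture has now appeared in a preprint of OpenAI \cite{OAI}; see \cite{LSX} for centered bodies and the equality cases. By a result of He and Liu \cite{HL}, uniqueness for smooth positive data follows for all $p\in[0,1)$.

For $p<0$ the answer depends on $K$. Ellipsoids satisfy \eqref{eq:U} and \eqref{eq:I} for all $p>-n$ \cite{BCD,Mi2}, whereas no negative exponent works for all smooth bodies \cite{Mi1}. In this work we determine how the admissible negative range shrinks as the curvature of $K$ is allowed to degenerate.

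\subsection{Main Results}
We call $K\in\K_e$ \emph{$(\alpha,\beta)$-pinched}, where $0<\alpha\le\beta$, if
\begin{equation}\label{eq:pinch}
\alpha\,\Id\le D^2\frac{\norm{x}_K^2}{2}\le\beta\,\Id
\end{equation}
on $\R^n$ in the sense of distributions. Here $\norm{\cdot}_K$ is the norm with unit ball $K$. For $\gamma\ge1$, let $\K_\gamma$ consist of those $K\in\K_e$ which have an $(\alpha,\beta)$-pinched linear image with $\beta/\alpha\le\gamma$. This is the hypothesis of Ivaki and Milman \cite{IM}, without their additional smoothness assumption. The letters $c,C,c_0,C_1,\dots$ always denote positive universal constants.

\begin{theorem}\label{thm:main}
There is $c>0$ with the following property. Let $n\ge2$, $\gamma\ge1$, $K\in\K_\gamma$ and
\[
-\frac{c}{n^9\sqrt\gamma}\le p<1 .
\]
Then $K$ satisfies \eqref{eq:U} and \eqref{eq:I}, and equality holds in \eqref{eq:I} exactly when $L$ is a dilate of $K$.
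\end{theorem}

The next result goes in the opposite direction.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $\gamma\ge1$ and $\kappa:=n/\gamma$. If
\[
-n<p<-\kappa-16\kappa^{2/3}-35\kappa^{1/2},
\]
then both \eqref{eq:U} and \eqref{eq:I} fail for some $C^\infty$-smooth $K\in\K_\gamma$.
\end{theorem}

Let $q(n,\gamma)$ be the largest $q\in[0,n]$ such that \eqref{eq:U} and \eqref{eq:I} hold for all $K\in\K_\gamma$ and $p\in(-q,1)$. Together, the two theorems give its exact order in $\gamma$.

\begin{corollary}\label{cor:main}
For all $\gamma\ge n\ge2$,
\[
\frac{c}{n^9\sqrt\gamma}\le q(n,\gamma)\le\frac{52\sqrt n}{\sqrt\gamma}.
\]
\end{corollary}

We have not determined the correct power of $n$. We expect the upper bound to be of the right order, but cannot prove this.

Theorem \ref{thm:main} also has a spectral consequence. By the second-variation formula \eqref{eq:second} below, the first non-zero even eigenvalue of the centro-affine Laplacian of a $C^2$-smooth $K\in\K_\gamma$ satisfies
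\[
\lambda_{1,e}(-\Delta_K)\ge n+c\,n^{-9}\gamma^{-1/2}.
\]
The examples of Section \ref{sec:sharp} show that the power of $\gamma$ is optimal here as well.

\subsection{Comparison with previous work}
Curvature pinching was introduced into this problem by Milman \cite{Mi2}. The main theorem of \cite{IM} states \eqref{eq:U} and \eqref{eq:I} for smooth $K\in\K_\gamma$, $\gamma>1$, and $p\ge p_\gamma:=1-\frac{n+1}{\gamma}$. When $\gamma\ge n+1$ this range contains no negative exponent and is superseded by \cite{OAI,HL}. Theorem \ref{thm:main} goes beyond all of these results for every such $\gamma$. For $\gamma\le n$ the exponent $p_\gamma$ is smaller than ours, and we do not improve it. Theorem \ref{thm:sharp} shows that there is little room to do so when $\gamma=o(n)$, since then $q(n,\gamma)\le(1+o(1))|p_\gamma|$. In a different direction, Shan \cite{Shan} recently obtained negative exponents when both $K$ and $L$ are invariant under an irreducible group.

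The arguments of \cite{Mi2,IM} bound $\lambda_{1,e}(-\Delta_K)$ and then appeal to a local-to-global principle for path-connected families of bodies. We cannot take that route, because for negative $p$ the principle does not hold in the generality stated there (see Remark \ref{rem:l2g}). Our proof is global, and uses neither the principle nor the main theorem of \cite{IM}. It does rely on the log-Brunn--Minkowski inequality of \cite{OAI}, which is used as a black box.

The plan is to minimize the deficit in \eqref{eq:I} over $K$, $L$ and $p$ together, allowing the pinching of $K$ to deteriorate as $p$ increases to $0$. The right parameter is $t=1/(1+\sqrt\gamma)$, because \eqref{eq:pinch} becomes a linear constraint on the pair formed by $t$ and the Moreau envelope of $\frac12\norm{\cdot}_K^2$. In Section \ref{sec:relax} we show that decreasing $t$ lowers a negative minimum at a definite rate. A violation of \eqref{eq:I} would therefore persist up to $p=0$, which is impossible. This step is a quantitative and non-linear counterpart of the theorem of He and Liu \cite{HL} that $\lambda_{1,e}$ has no smooth local minimizer. It requires a bound on $h_L/h_K$ which is independent of $\gamma$, and this is proved in Section \ref{sec:apriori}.

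\section{Preliminaries}

Integrals are over $\Sph$, and $\Leb$ is the uniform probability measure on $\Sph$.

\subsection{Convex Geometry}
The following standard facts may be found in \cite{Sch}. For a convex body $A$, $S_A(\omega)$ is the area of the union of the faces of $A$ with outer normals in $\omega$, and $S_{A+B}\ge S_A$. The absolutely continuous part of $S_A$ has density $\det\bar D^2h_A$ with respect to spherical Lebesgue measure, where $\bar D^2h_A(\theta)$ is the Alexandrov Hessian restricted to $\theta^\perp$ (see also \cite{Hug}). By polarization, the corresponding density of a mixed area measure $S(A_1,\dots,A_{n-1})$ is the mixed discriminant of the $\bar D^2h_{A_i}$.

The Wulff shape $[f]$ of a positive continuous function $f$ on $\Sph$ is the largest convex body with $h_{[f]}\le f$. We have $h_{[f]}=f$ almost everywhere for $S_{[f]}$. Aleksandrov's variational lemma states that $\frac{d}{ds}V([f+sg])=\int g\,dS_{[f+sg]}$ for continuous $g$, as long as $f+sg>0$.

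\begin{theorem}[Log-Brunn--Minkowski inequality \cite{OAI}]\label{thm:logBM}
For all $K,L\in\K_e$ and $s\in[0,1]$,
\[
V([h_K^{1-s}h_L^s])\ge V(K)^{1-s}V(L)^s .
\]
Equivalently \cite{BLYZ}, every $K\in\K_e$ satisfies \eqref{eq:I} with $p=0$.
\end{theorem}

Given $K,L\in\K_e$, we use throughout the notation
\[
\mu:=\mu_K,\quad \rho:=\frac{h_L}{h_K},\quad w:=\log\rho,\quad \Omega:=\max w-\min w,\quad v:=\frac{V(L)}{V(K)} ,
\]
and we write $\rho_A:=h_A/h_K$ for any other convex body $A$.

There is a point $z_0\in\partial K$ with $(\max\rho)z_0\in L$. The integral $\int|\ip{z_0,\theta}|\,dS_K$ equals $2|z_0|$ times the area of the projection of $K$ onto $z_0^\perp$, so it is at least $V(K)$. Hence $\int\rho\,d\mu\ge\frac1n\max\rho$. Applying this also with $K$ and $L$ interchanged, we get
\begin{equation}\label{eq:ends}
\mu\Big(\rho\ge\frac{\max\rho}{2n}\Big)\ge\frac1{2n},\qquad \mu_L\big(\rho\le2n\min\rho\big)\ge\frac1{2n}.
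\end{equation}

\subsection{Anisotropic metric and Moreau envelope}
Let $K$ be $(\alpha,\beta)$-pinched, and set $\gamma:=\beta/\alpha$ and $\psi:=h_K^2/2$. By Legendre duality, \eqref{eq:pinch} is equivalent to $\beta^{-1}\Id\le D^2\psi\le\alpha^{-1}\Id$. In particular $\beta^{-1/2}\le h_K\le\alpha^{-1/2}$ on $\Sph$. The density of $\mu$ is proportional to $h_K^{-n}\det D^2\psi$, so it is positive and
\begin{equation}\label{eq:density}
\mu\le\gamma^{3n/2}\Leb .
\end{equation}
To $\theta\in\Sph$ we associate
\[
x:=Dh_K(\theta)\in\partial K,\qquad y:=\frac{\theta}{h_K(\theta)},\qquad P:=(D^2\psi(y))^{-1}.
\]
Thus $P$, defined almost everywhere, is the anisotropic metric $\frac12D^2\norm{\cdot}_K^2$ at $x$. We have $\ip{x,y}=1$ and $Px=y$. Integration in polar coordinates gives
\begin{equation}\label{eq:polar}
\int\norm{x}_A^{-n}d\mu=\frac{V(A)}{V(K)}\qquad\forall A\in\K_e .
\end{equation}

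The Moreau envelope \cite{Mor} associated with an arbitrary $A\in\K_e$ is
\begin{equation}\label{eq:moreau}
E_A(z):=\min_{x'\in\R^n}\frac{\norm{x'}_A^2+|z-x'|^2}{2}=\max_{y'\in\R^n}\Big(\ip{z,y'}-\frac{h_A(y')^2+|y'|^2}{2}\Big).
\end{equation}
It is even and $2$-homogeneous, and $0\le D^2E_A\le\Id$. When $A=K$ and $z=x+y$, the two extrema are attained at $x'=x$ and $y'=y$.

For $t\in(0,\frac12]$, let $\PP_t$ be the compact class of $(\frac t{1-t},\frac{1-t}t)$-pinched bodies. Every member of $\K_\gamma$ has a linear image in $\PP_t$ with $t=1/(1+\sqrt\gamma)$. Since $E_A$ is the Legendre transform of $\frac12(h_A^2+|\cdot|^2)$, the map $A\mapsto E_A$ is a bijection from $\PP_t$ onto the set of even $2$-homogeneous functions $E$ with
\begin{equation}\label{eq:linear}
t\,\Id\le D^2E\le(1-t)\Id .
\end{equation}

\subsection{Centro-affine calculus}
Let $K$ be $(\alpha,\beta)$-pinched. Lipschitz functions on $\Sph$ are extended $0$-homogeneously, and we put
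\[
\ip{\nabla f,\nabla g}:=P(Df(y),Dg(y)),\qquad \E(f,g):=\int\ip{\nabla f,\nabla g}\,d\mu .
\]
This is the Dirichlet form of the centro-affine metric $\bar D^2h_K/h_K$, and its generator is the centro-affine Laplacian $\Delta_K$ \cite{KM,Mi2}. For a convex body $A$ we have $D\rho_A(y)=Dh_A-\rho_Ax$. Therefore
\begin{equation}\label{eq:grad}
|\nabla f|^2\ge\alpha|Df(y)|^2,\qquad |\nabla\rho_A|^2=P(Dh_A,Dh_A)-\rho_A^2\le\beta|Dh_A|^2 .
\end{equation}
Set $\nu_A:=h_KS(A,K,\dots,K)/(nV(K))$. Then for all Lipschitz $f$,
\begin{align}
\E(\rho_A,f)&=(n-1)\Big(\int f\rho_A\,d\mu-\int f\,d\nu_A\Big),\label{eq:ibp}\\
\E(f,f)&\ge(n-1)\Var_\mu f .\label{eq:poincare}
\end{align}
For smooth data, these are the integration-by-parts formula for $\Delta_K$ and the local Brunn--Minkowski inequality \cite[Section 5]{KM}. The general case follows by averaging $\psi$, $h_A$ and $f$ smoothly over rotations near the identity. This preserves the pinching. Moreover $D^2\psi$, $Dh_A$ and $Df$ converge boundedly in measure, and $\nu_A$ converges weakly.

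\subsection{The deficit}
It is convenient to write $q=-p$. For $K,L\in\K_e$ define
\[
\Lambda(q):=\log\int e^{-qw}d\mu,\qquad \D_q(K,L):=-\frac{\Lambda(q)}q-\frac{\log v}n ,
\]
with $\D_0(K,L):=\int w\,d\mu-\frac1n\log v$. Then \eqref{eq:I} says that $\D_q(K,\cdot)\ge0$. The deficit $\D_q(K,L)$ is jointly continuous in $(q,K,L)$ and is unchanged when $L$ is dilated. Both \eqref{eq:U} and \eqref{eq:I} are preserved by linear maps. Since $\Lambda''(q)$ is the variance of $w$ for the probability measure proportional to $e^{-qw}\mu$, we have $0\le\Lambda''\le\Omega^2/4$ and
\begin{equation}\label{eq:dq}
-\partial_q\D_q=\frac1{q^2}\int_0^qs\Lambda''(s)\,ds\in\Big[0,\frac{\Omega^2}8\Big].
\end{equation}
Suppose that $K$ is $C^2$-smooth with positive curvature, $f\in C^2(\Sph)$ is even with $\int f\,d\mu=0$, and $h_{L_s}=h_K(1+sf)$. Expanding $V(L_s)$ by means of \eqref{eq:ibp} gives
\begin{equation}\label{eq:second}
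\D_q(K,L_s)=\frac{s^2}2\big(\E(f,f)-(n+q)\Var_\mu f\big)+o(s^2).
\end{equation}

We shall need the usual variational scheme (cf.\ \cite{CW,Mi1}).

\begin{lemma}\label{lem:var}
Fix $0<\alpha\le\beta$ and $q_0\in(0,n)$.
\begin{enumerate}
\item The bodies $L\in\K_e$ of volume $1$ which satisfy $\D_q(K,L)\le0$ for some $q\le q_0$ and some $(\alpha,\beta)$-pinched $K$ form a relatively compact subset of $\K_e$.
\item If $q>0$ and $L$ minimizes $\D_q(K,\cdot)$ on $\K_e$, then a dilate of $L$ solves $S_{-q}L=S_{-q}K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such $L$ we have $\D_{q_0}(K,L)\le0$, so by \eqref{eq:density} the integrals $\int h_L^{-q_0}d\Leb$ are bounded away from $0$. The Blaschke--Santal\'o inequality bounds $\int h_L^{-n}d\Leb$ from above, so the functions $h_L^{-q_0}$ are uniformly integrable. Along a sequence with diameters tending to infinity they would tend to $0$ in measure, a contradiction.

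(2) Let $f$ be even and continuous. Since $h_{[h_L(1+sf)]}\le h_L(1+sf)$, the function
\[
s\mapsto-\frac1q\log\int\rho^{-q}(1+sf)^{-q}d\mu-\frac1n\log V([h_L(1+sf)])
\]
is minimal at $s=0$. Differentiating, we find that $\mu_L$ is proportional to $\rho^{-q}\mu$. That is, $S_{-q}L$ is proportional to $S_{-q}K$.
\end{proof}

\section{A-priori estimates}\label{sec:apriori}

In this section $K$ is $(\alpha,\beta)$-pinched, $\gamma=\beta/\alpha$, $0<q\le\frac12$, and $L\in\K_e$ solves $S_{-q}L=S_{-q}K$. Consequently
\begin{equation}\label{eq:sol}
S_L=\rho^{-1-q}S_K,\qquad v=\int\rho^{-q}d\mu,\qquad \mu_L=\frac{\rho^{-q}}v\,\mu .
\end{equation}
No further regularity of $L$ will be needed.

\subsection{A bound independent of the pinching}

\begin{proposition}\label{prop:osc}
There are $c_0,C_1>0$ such that $q\le c_0/(n\sqrt\gamma)$ implies $\Omega\le C_1n\log n$.
\end{proposition}

\begin{proof}
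We only use that $\mu_L$ is proportional to $\rho^{-q}\mu$. So in this proof we may dilate $L$ to have $\min\rho=1$ and $\max\rho=e^\Omega$. Write $\D:=\D_0(K,L)$. Assuming that $\Omega$ is large, we bound $\D$ from below in two ways, once using $\beta$ and once using $\alpha$.

\smallskip\noindent\emph{Step 1: the logarithmic deficit is small.}
With $z_0$ as above, $\rho\ge e^\Omega|\ip{z_0,y}|\ge e^\Omega\gamma^{-1/2}|\ip{z_0/|z_0|,\theta}|$. We also have $\mu_L\le e^{q\Omega}\mu$ and $\Leb(|\theta_1|\le s)\le\sqrt n\,s$. By \eqref{eq:ends} and \eqref{eq:density},
\[
\frac1{2n}\le\mu_L(\rho\le2n)\le e^{\Omega/2}\gamma^{3n/2}\cdot2n^{3/2}\gamma^{1/2}e^{-\Omega}.
\]
Thus $\Omega\le Cn\log(2\gamma)$, and $q\Omega\le1$ if $c_0$ is small. In particular $\mu\ge\mu_L/e$. By Theorem \ref{thm:logBM},
\begin{equation}\label{eq:Dsmall}
\D\le\D_0(K,L)+\D_0(L,K)=\Lambda'(q)-\Lambda'(0)\le\frac{q\Omega^2}4\le\frac{\Omega^2}{\sqrt\gamma}.
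\end{equation}

Assume from now on that $\Omega>C_1n\log n$, with $C_1$ so large that
\[
\Omega\ge1\qquad\text{and}\qquad N:=e^{\Omega/(10n)}\ge10^3n^3\Omega .
\]
Let $M:=[h_K\rho^{1/\Omega}]$, so that $K\subset M\subset eK$. Put $u:=\Omega\log\rho_M$ and $g:=w-u$. The two assertions of Theorem \ref{thm:logBM} give $\int u\,d\mu\ge\frac\Omega n\log\frac{V(M)}{V(K)}\ge\frac1n\log v$. Hence
\begin{equation}\label{eq:g}
g\ge0,\qquad\int g\,d\mu\le\D .
\end{equation}

\smallskip\noindent\emph{Step 2: a band of values of $\rho$ has small measure.}
By John's theorem and simultaneous diagonalization, there are linear coordinates $z_1,\dots,z_n$ and numbers $\ell_i>0$ such that
\[
\sum z_i^2\le h_K(z)^2\le n\sum z_i^2,\qquad \sum\ell_i^2z_i^2\le h_L(z)^2\le n\sum\ell_i^2z_i^2 .
\]
For one of the $n+1$ numbers $a=e^\Omega N^{-2j-1}$, $0\le j\le n$, the interval $(a/N,aN)$ contains no $\ell_i$. Fix this $a$, and note that
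\begin{equation}\label{eq:a}
N\le e^{3\Omega/4}\le a\le e^\Omega/N .
\end{equation}
Suppose that $h_K(y)=1$ and $a\le\rho(y)\le2a$. Let $y'$ be obtained from $y$ by setting to zero the coordinates with $\ell_i\ge aN$. Then
\[
s:=h_K(y-y')\le\frac{2\sqrt n}N\le\frac16,\qquad \rho(y')\le\frac{\sqrt n\,a}N .
\]
Since $h_K\le h_M\le eh_K$, we have $|u(y)-u(y')|\le\Omega(2es+2s)\le1$. Therefore $u(y)\le w(y')+1\le\log a-1$, and so $g(y)\ge1$. By \eqref{eq:g},
\begin{equation}\label{eq:band}
\mu(a\le\rho\le2a)\le\D .
\end{equation}

\smallskip\noindent\emph{Step 3: the upper pinching bound.}
Let $R:=\max_{\Sph}(h_L-\frac a4h_K)>0$, and let $L':=RB_2^n\cap(L+\frac a4K)$, where $B_2^n$ is the Euclidean unit ball. From $L\subset RB_2^n+\frac a4K$ we get $L\subset L'+\frac a4K$. Thus $|\rho_{L'}-\rho|\le a/4$.

Let $f$ be the truncation of $\rho_{L'}$ to the interval $[\frac54a,\frac74a]$. It equals $\frac54a$ on $\{\rho\le a\}$ and $\frac74a$ on $\{\rho\ge2a\}$. By \eqref{eq:ends} and \eqref{eq:a}, both of these sets have $\mu$-measure at least $1/(2en)$, so $\Var_\mu f\ge ca^2/n^2$. On the other hand, $\E(f,f)\le\beta R^2\D$ by \eqref{eq:grad} and \eqref{eq:band}. Hence \eqref{eq:poincare} yields
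\begin{equation}\label{eq:beta}
a^2\le Cn\beta R^2\D .
\end{equation}
In particular $\D>0$.

\smallskip\noindent\emph{Step 4: the lower pinching bound.}
Let $\xi\in\Sph$ attain the maximum defining $R$. Then $h_L(\xi)\ge R$ and $h_K(\xi)\le4h_L(\xi)/a$. The slab $\{|\ip{\cdot,\xi}|\le sh_L(\xi)\}$ contains at most a fraction $ns$ of the volume of $L$. Indeed, the central section is the largest one, and $L$ contains a double cone over it. Since $\mu_L$ is an absolutely continuous cone-volume measure, it follows that $\mu_L(|\ip{Dh_L,\xi}|\le sh_L(\xi))\le ns$. By \eqref{eq:ends}, the set
\[
U:=\Big\{\rho\le2n,\ |\ip{Dh_L,\xi}|\ge\frac{h_L(\xi)}{4n^2}\Big\}
\]
has $\mu_L(U)\ge\frac1{4n}$, and so $\mu(U)\ge\frac1{12n}$. Now
\[
Dg(y)=\frac{Dh_L}{\rho}-\Omega\frac{Dh_M}{\rho_M}+(\Omega-1)x ,
\]
and the last two terms add up to a point of $4\Omega K$. So, almost everywhere on $U$,
\begin{equation}\label{eq:steep}
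|Dg(y)|\ge|\ip{Dg(y),\xi}|\ge h_L(\xi)\Big(\frac1{8n^3}-\frac{16\Omega}a\Big)\ge\frac R{16n^3}.
\end{equation}

Next let $A$ be a convex body with $1\le\rho_A\le\lambda$. Applying \eqref{eq:ibp} to $f/\rho_A$ gives
\[
\E(\log\rho_A,f)=\int f\,\big(n-1+|\nabla\log\rho_A|^2\big)d\mu-(n-1)\int\frac f{\rho_A}\,d\nu_A .
\]
Taking $f=1$ shows that the two positive measures on the right have the same mass. This mass is at most $(n-1)\nu_A(\Sph)=(n-1)\int\rho_A\,d\mu\le n\lambda$. Thus $|\E(\log\rho_A,f)|\le n\lambda b$ whenever $0\le f\le b$. We use this for $A=L$ and $A=M$, with $b:=24n\D$ and $f:=(b-g)_+$, and obtain
\[
\int_{\{g<b\}}|\nabla g|^2d\mu=-\E(g,f)\le nb\,(e^\Omega+e\Omega)\le48n^2e^\Omega\D .
\]
By \eqref{eq:g}, $\mu(U\cap\{g<b\})\ge\frac1{24n}$. With \eqref{eq:grad} and \eqref{eq:steep}, we conclude that
\begin{equation}\label{eq:alpha}
\alpha R^2\le Cn^9e^\Omega\D .
\end{equation}

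Finally we eliminate $R$ between \eqref{eq:beta} and \eqref{eq:alpha}. By \eqref{eq:a} and \eqref{eq:Dsmall},
\[
e^{3\Omega/2}\le a^2\le Cn^{10}e^\Omega\gamma\D^2\le Cn^{10}e^\Omega\Omega^4 .
\]
This contradicts $\Omega>C_1n\log n$ when $C_1$ is large.
\end{proof}

\subsection{Comparing the maximum with the mean}
We return to the normalization \eqref{eq:sol}, and set
\[
\phi:=\rho-1,\qquad\delta:=\max|\phi|,\qquad m:=\int\phi_+\,d\mu .
\]
For $T\in\R$ such that $1+T\phi>0$, let
\[
W_T:=[h_K(1+T\phi)]=[(1-T)h_K+Th_L].
\]
The next lemma is a contact-set estimate of Alexandrov--Bakelman--Pucci type. See \cite{NZ} for a similar argument for the Monge--Amp\`ere equation.

\begin{lemma}\label{lem:abp}
If $T\in[0,1]$ then $S_{W_T}\ge\rho^{-(1+q)T}S_K$. If $T\notin[0,1]$ then $S_{W_T}\le\rho^{-(1+q)T}S_K$.
\end{lemma}

\begin{proof}
For $T\in[0,1]$ we have $W_T=(1-T)K+TL$, and the claim follows from the log-concavity of the determinant.

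Let $T>1$. Then $A:=W_T+(T-1)K$ is contained in $TL$, and $S_{W_T}$ is concentrated on the set $\mathcal C:=\{h_A=Th_L\}$. A face of $A$ with normal in $\mathcal C$ lies in the corresponding face of $TL$. Hence $S_{W_T}\le S_A\le S_{TL}$ on $\mathcal C$, and in particular $S_{W_T}=jS_K$ for some density $j$. Put $J:=\rho^{-1-q}$. Minkowski's determinant inequality and Bernoulli's inequality give, almost everywhere on $\mathcal C$,
\[
j^{\frac1{n-1}}\le TJ^{\frac1{n-1}}-(T-1)\le J^{\frac T{n-1}} .
\]
This argument uses only that $S_K$ and $S_L$ have positive densities. So the case $T<0$ follows by interchanging $K$ and $L$.
\end{proof}

\begin{lemma}\label{lem:mean}
If $v\ge1$ and $q\Omega\le1$, then $\delta\le Cnm$ and $\Omega\le Cn\log(1+m)$.
\end{lemma}

\begin{proof}
Suppose that $\max\phi>0$, and let $-1/\max\phi<T\le0$. By Lemma \ref{lem:abp},
\[
\frac{d}{dT}V(W_T)=\int\phi\,h_K\,dS_{W_T}\le nV(K)\int\phi_+\rho^{(1+q)|T|}d\mu\le e^2nV(K)\,m .
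\]
We have $W_0=K$, and $V(W_T)\to0$ as $T\to-1/\max\phi$. Integrating in $T$ gives
\[
\max\phi_+\le e^2nm .
\]
Symmetrically, $\max(\rho^{-1}-1)_+\le e^2n\int(\rho^{-1}-1)_+d\mu_L$. Since $\log(1+s)/s$ is decreasing and $\mu_L\le e\mu$, these two inequalities imply
\[
\max w_+\le e^2n\int w_+\,d\mu,\qquad\max w_-\le e^3n\int w_-\,d\mu .
\]
By Theorem \ref{thm:logBM}, $\int w\,d\mu\ge\frac1n\log v\ge0$. With Jensen's inequality this gives $\int w_-d\mu\le\int w_+d\mu\le\log(1+m)$. Both claims follow, as $\phi_-\le w_-$.
\end{proof}

\section{Relaxing the pinching}\label{sec:relax}

We now come to the main step. The point is that the rate below does not depend on $t$.

\begin{proposition}\label{prop:relax}
There are $c_1,c_2>0$ with the following property. Let $K\in\PP_t$ and $0<q\le c_1n^{-9}t$. Let $L\in\K_e$ satisfy $S_{-q}L=S_{-q}K$ and $V(L)>V(K)$. Then there are bodies $K_\eps\in\PP_{t-\eps}$, $0\le\eps<t$, such that $K_\eps\to K_0=K$ as $\eps\to0$ and
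\[
\dot\D:=\frac{d}{d\eps}\Big|_{\eps=0^+}\D_q(K_\eps,L)\le-c_2n^{-9}\Omega^2 .
\]
\end{proposition}

\begin{proof}
Choose $c_1\le\min(c_0,1)$ so that $c_1n^{-9}\cdot C_1n\log n\le\frac1{100}$ for all $n\ge2$. The pinching ratio of $K$ satisfies $t\le\gamma^{-1/2}$, so Proposition \ref{prop:osc} applies, and $q,q\Omega\le\frac1{100}$. Lemma \ref{lem:mean} applies as well. From $v>1$ and \eqref{eq:sol} we see that $\min\rho<1<\max\rho$. Hence $\rho^{-q}\ge0.99$ and $v\le2$.

Let $0<\tau\le\frac1{100n}$ be a parameter to be fixed later, and put
\[
T:=\frac\tau\delta,\qquad T':=\frac T{4\delta}=\frac\tau{4\delta^2}.
\]
We would like to decrease $\log h_K$ with speed $T'\phi_+^2$, but we have no bound on the second derivatives of this function. In Steps 1 and 2 we construct an admissible substitute.

\smallskip\noindent\emph{Step 1: the radial function of $W_T$.}
Define $r$ on $\Sph$ by $\norm{x}_{W_T}^{-1}=1+Tr$. Since $(1-\tau)K\subset W_T\subset(1+\tau)K$, we have $|r|\le\delta$. For $\theta,\theta'\in\Sph$, with $y'$ associated to $\theta'$,
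\begin{equation}\label{eq:touch}
(1+Tr(\theta))\ip{x,y'}\le1+T\phi(\theta').
\end{equation}
In particular $r\le\phi$. We claim that
\begin{equation}\label{eq:L1}
\int(\phi-r)\,d\mu\le Cn\tau\delta .
\end{equation}

Let $\tilde\mu:=h_KS_{W_T}/(nV(K))$. By monotonicity of mixed volumes, its mass $Z$ lies between $(1-\tau)^{n-1}$ and $(1+\tau)^{n-1}$. If $T\le1$, Lemma \ref{lem:abp} gives $\tilde\mu\ge e^{-2\tau}\mu$. If $T>1$, then $\delta<\tau$ and $\rho\ge e^{-2\delta}$, and the same lemma gives $\tilde\mu\le e^{4\tau}\mu$. In either case the probability measures $\tilde\mu/Z$ and $\mu$ differ by at most $Cn\tau$ in total variation.

Let $v_T:=V(W_T)/V(K)=\int(1+T\phi)\,d\tilde\mu$. Minkowski's first inequality says that $Z\ge v_T^{1-1/n}$, so
\[
v_T^{1/n}\ge\frac{v_T}Z\ge1+T\int\phi\,d\mu-Cn\tau^2 .
\]
On the other hand, by \eqref{eq:polar} and the bound $(1+s)^n\le1+ns+n^2s^2$ for $|s|\le1/n$,
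\[
v_T^{1/n}=\Big(\int(1+Tr)^nd\mu\Big)^{1/n}\le1+T\int r\,d\mu+n\tau^2 .
\]
Comparing the last two displays proves \eqref{eq:L1}.

\smallskip\noindent\emph{Step 2: the deformation.}
Let $K':=[h_K(1+T'\phi_+^2)]\supset K$. We claim that
\begin{equation}\label{eq:inK}
(1+T'r_+^2)\,x\in K'\qquad\text{for every }\theta\in\Sph .
\end{equation}
We may assume that $r=r(\theta)>0$. Fix $\theta'$ and put $d:=1-\ip{x,y'}\ge0$. By \eqref{eq:touch}, $\phi(\theta')\ge r-2d/T$. The convexity of $s\mapsto s_+^2$ then gives $\phi_+(\theta')^2\ge r^2-4\delta d/T$. Hence
\[
1+T'\phi_+(\theta')^2\ge1-d+T'r^2\ge(1+T'r^2)\ip{x,y'},
\]
which is \eqref{eq:inK}.

Define $K_\eps$ by
\[
E_{K_\eps}=E_K+\eps(E_K-E_{K'}).
\]
This is the proximal average \cite{BGLW} of $K$ and $K'$, taken with a negative weight. The Hessian of $E_K-E_{K'}$ lies between $-\Id$ and $\Id$. So by \eqref{eq:linear}, $K_\eps$ is well defined and belongs to $\PP_{t-\eps}$.

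Recall that $\frac12(h_{K_\eps}^2+|\cdot|^2)$ is the Legendre transform of $E_{K_\eps}$. The function $E_K$ is strongly convex, and its Legendre transform at $y$ is attained at $x+y$. Therefore, uniformly on $\Sph$,
\begin{equation}\label{eq:heps}
h_{K_\eps}=h_K\big(1-\eps\eta+O(\eps^2)\big),\qquad \eta:=(E_K-E_{K'})(x+y).
\end{equation}
The function $\eta$ is Lipschitz. Using $x$ and $y$ as competitors in the two formulas \eqref{eq:moreau} for $E_{K'}(x+y)$, we get
\[
\tfrac12\big(1-\norm{x}_{K'}^2\big)\le\eta\le\tfrac12\big(h_{K'}(y)^2-1\big).
\]
Since $T'\delta^2=\tau/4$, it follows from \eqref{eq:inK} and the definition of $K'$ that
\begin{equation}\label{eq:eta}
0.99\,T'r_+^2\le\eta\le1.01\,T'\phi_+^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the first variation.}
For a convex body $A$, the symmetry of mixed volumes gives
\[
\int h_A\,d(S_{K_\eps}-S_K)=\sum_{j=0}^{n-2}\int(h_{K_\eps}-h_K)\,dS(A,K_\eps[j],K[n-2-j]).
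\]
By \eqref{eq:heps}, the weak continuity of mixed area measures and \eqref{eq:ibp}, the function $f=\rho_A$ satisfies
\[
\frac d{d\eps}\Big|_{\eps=0^+}\frac1{nV(K)}\int fh_K\,dS_{K_\eps}=\E(f,\eta)-(n-1)\int f\eta\,d\mu .
\]
By linearity this also holds for $f=\rho^{-q}$. Indeed, for large $\lambda$,
\[
h_K\rho^{-q}+\lambda h_L=\max_{\min\rho\le s\le\max\rho}\Big((1+q)s^{-q}h_K+(\lambda-qs^{-1-q})h_L\Big)
\]
is a support function. Thus $Y(\eps):=\frac1{nV(K)}\int h_L^{-q}h_{K_\eps}^{1+q}dS_{K_\eps}$ satisfies
\[
Y(0)=v,\qquad Y'(0)=\E(\rho^{-q},\eta)-(n+q)\int\rho^{-q}\eta\,d\mu .
\]
Similarly, the derivative of $\log V(K_\eps)$ at $0$ is $-n\int\eta\,d\mu$. Up to an additive constant, $\D_q(K_\eps,L)$ equals $-\frac1q\log Y(\eps)+(\frac1q+\frac1n)\log V(K_\eps)$. Using the product rule in the term $\E(\rho^{-q},\eta)$, we arrive at
\begin{equation}\label{eq:first}
\begin{split}
-v\dot\D={}&(n+q)\int\frac{v-\rho^{-q}}q\,\eta\,d\mu-\E(\rho,\rho^{-1-q}\eta)\\
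&-(1+q)\int\eta\,\rho^{-2-q}|\nabla\rho|^2d\mu .
\end{split}
\end{equation}

The equation \eqref{eq:sol} and the arithmetic--geometric mean inequality give
\[
\nu_L\ge\rho^{-\frac{1+q}{n-1}}\mu\ge\Big(1-\frac{1+q}{n-1}\phi\Big)\mu .
\]
Inserting this in \eqref{eq:ibp}, we obtain
\begin{equation}\label{eq:sub}
\E(\rho,f)\le(n+q)\int f\phi\,d\mu\qquad\text{for all Lipschitz }f\ge0 .
\end{equation}
We apply this to the middle term of \eqref{eq:first}. In the first term we use $v-\rho^{-q}\ge1-\rho^{-q}\ge q\rho^{-q}\log\rho$. With
\[
G(s):=\log s-1+\frac1s\ge0 ,
\]
the result is
\begin{equation}\label{eq:first2}
-v\dot\D\ge(n+q)\int\eta\,\rho^{-q}G(\rho)\,d\mu-(1+q)\int\eta\,\rho^{-2-q}|\nabla\rho|^2d\mu .
\end{equation}

\smallskip\noindent\emph{Step 4: the positive term dominates.}
Let $I:=\int\phi_+^2G(\rho)\,d\mu$ and $\chi(s):=\int_1^s(s'-1)_+^2\,s'^{-2}\,ds'$. For $s\ge1$ we have $G'(s)=(s-1)/s^2$, so that $(s-1)G'(s)\le2G(s)$. This says that $\chi'\le\frac23((s-1)G)'$, and hence $0\le\chi(s)\le\frac23(s-1)_+G(s)$. By \eqref{eq:eta} and \eqref{eq:sub},
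\begin{equation}\label{eq:neg}
\int\eta\,\rho^{-2-q}|\nabla\rho|^2d\mu\le1.01\,T'\,\E(\rho,\chi(\rho))\le1.01\cdot\tfrac23(n+q)T'I .
\end{equation}

For $s>0$, the function $G(1+s)$ is increasing and $G(1+s)/s^2$ is decreasing. Since $\int_{\{\phi\ge m/2\}}\phi\,d\mu\ge m/2$, and $m\le\delta\le Cnm$ by Lemma \ref{lem:mean}, we have
\begin{equation}\label{eq:Ilow}
I\ge\frac{m^2}4G\Big(1+\frac m2\Big)\ge\frac{m^2}{16}G(1+m)\ge\frac c{n^4}\,\delta^2G(1+\delta).
\end{equation}
Together with \eqref{eq:L1}, this yields
\[
\int(\phi_+^2-r_+^2)G(\rho)\,d\mu\le2\delta\,G(1+\delta)\int(\phi-r)\,d\mu\le Cn^5\tau I .
\]
Fix $\tau=cn^{-5}$ so that the right-hand side is at most $I/100$. By \eqref{eq:eta}, we then have $\int\eta\rho^{-q}G(\rho)\,d\mu\ge0.99^3\,T'I$. As $0.99^3-\frac23\cdot1.01^2>\frac14$ and $v\le2$, it follows from \eqref{eq:first2}, \eqref{eq:neg} and \eqref{eq:Ilow} that
\[
-\dot\D\ge\frac n8T'I\ge c\,n\tau\,\frac{m^2}{\delta^2}\,G(1+m)\ge\frac c{n^6}\,G(1+m).
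\]
Finally, $G(e^s)\ge s^2/(2+s)$ for $s\ge0$. We know that $\log(1+m)\ge\Omega/(Cn)$ and $\Omega\le C_1n\log n$. Hence $G(1+m)\ge c\,\Omega^2/n^3$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\sigma:=\min(c_1,c_2)\,n^{-9},\qquad t_0:=\frac1{1+\sqrt\gamma},\qquad q_0:=\frac{\sigma t_0}2\ge\frac\sigma{4\sqrt\gamma}.
\]
By linear invariance, it suffices to consider bodies in $\PP_{t_0}$. We first show that
\begin{equation}\label{eq:goal}
\D_{q_0}(K,L)\ge0\qquad\forall K\in\PP_{t_0},\ \forall L\in\K_e .
\end{equation}
Minimize $\D_q(K,L)$ over all triples with
\[
0\le q\le q_0,\qquad K\in\PP_{t_0/2+q/\sigma},\qquad L\in\K_e .
\]
If \eqref{eq:goal} fails, the infimum is negative, and by Lemma \ref{lem:var} it is attained at some $(q,K,L)$. Then $\Omega>0$, and Theorem \ref{thm:logBM} forces $q>0$. After dilating $L$ we have $S_{-q}L=S_{-q}K$. By \eqref{eq:sol}, $\D_q(K,L)=-(\frac1q+\frac1n)\log v$, so $v>1$.

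Proposition \ref{prop:relax} therefore applies with $t=t_0/2+q/\sigma$. For small $\eps>0$ the triple $(q-\sigma\eps,K_\eps,L)$ is admissible, and by \eqref{eq:dq},
\[
\D_{q-\sigma\eps}(K_\eps,L)\le\D_q(K,L)-\eps\sigma\Omega^2+\frac{\eps\sigma\Omega^2}8+o(\eps).
\]
This contradicts minimality, and \eqref{eq:goal} is proved.

Now let $K\in\PP_{t_0}$, and let $p=-q<1$ with $q\le q_0/16$. If $L$ is not a dilate of $K$, then $\Lambda''>0$, because $\mu$ has full support. So $\D_q(K,L)>\D_{q_0}(K,L)\ge0$ by \eqref{eq:dq}. This gives \eqref{eq:I} and its equality cases.

For uniqueness, suppose that $S_{-q}L=S_{-q}K$ and that $L$ is not a dilate of $K$. Then $\int w\,d\mu_L=-\Lambda'(q)$. By \eqref{eq:goal} and Theorem \ref{thm:logBM},
\[
0\le\D_{q_0}(K,L)+\D_0(L,K)=\Lambda'(q)-\frac{\Lambda(q_0)}{q_0}.
\]
If $q\le0$, the right-hand side is negative by the strict convexity of $\Lambda$. If $q>0$, Proposition \ref{prop:osc} and the choice of $c_1$ give $q_0\Omega\le1$. Hence $\Lambda''(s)/\Lambda''(0)\in[1/e,e]$ for $0\le s\le q_0$, and the right-hand side is at most $(eq-\frac{q_0}{2e})\Lambda''(0)<0$. In both cases we have a contradiction. So $L=\lambda K$, and $\lambda^{n-p}=1$ gives $L=K$.
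\end{proof}

\section{Sharpness}\label{sec:sharp}

The examples are rounded products of two Euclidean balls. The passage from a small eigenvalue to non-uniqueness follows Milman \cite{Mi1}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k:=\lfloor n/2\rfloor$, and write $x=(x_1,x_2)\in\R^k\times\R^{n-k}$. Given $r>2$ and $0<\eps<k/n$, put $s:=1-2/r$ and define $K$ by
\[
\norm{x}_K^2:=\max_{\eps\le\omega\le1-\eps}\big(\omega^s|x_1|^2+(1-\omega)^s|x_2|^2\big).
\]
The maximum over all $\omega\in[0,1]$ is attained at $\omega_*=|x_1|^r/(|x_1|^r+|x_2|^r)$. So on the cone $\mathcal C:=\{\eps\le\omega_*\le1-\eps\}$ we have $\norm{x}_K^r=|x_1|^r+|x_2|^r$. Outside $\mathcal C$, $\norm{x}_K^2$ is one of two quadratic forms. The maximizer is unique for $x\ne0$, so $\norm{\cdot}_K^2$ is $C^1$ and piecewise smooth.

Consider the even, $0$-homogeneous function $f(x):=\ip{(x_1,0),D\log\norm{x}_K}$. It is a continuous increasing function of $|x_1|/|x_2|$ and equals $\omega_*$ on $\mathcal C$. Hence $f\le\eps$ or $f\ge1-\eps$ outside $\mathcal C$. Set $d:=r$ on $\mathcal C$ and $d:=2$ elsewhere, and let $\zeta:=(x_1/|x_1|^2,-x_2/|x_2|^2)$. Differentiation gives, almost everywhere on $\partial K$,
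\begin{gather*}
Df=d\,f(1-f)\,\zeta,\\
P=\frac f{|x_1|^2}\,\Id_k\oplus\frac{1-f}{|x_2|^2}\,\Id_{n-k}+(d-2)f(1-f)\,\zeta\otimes\zeta .
\end{gather*}
The two coefficients of the block-diagonal part lie in $[\eps^s,(1-\eps)^s]$, and $f(1-f)|\zeta|^2$ is a convex combination of them. Thus $K$ is pinched with ratio at most $(r-1)\frac{1-\eps}\eps$.

Regard $f$ as a function of $\theta$ through $x$. By the chain rule,
\[
|\nabla f|^2=P^{-1}(Df,Df)=\frac{d^2}{d-1}f(1-f).
\]
The divergence theorem on $K$, applied to the fields $(x_1,0)$ and $(f-\frac kn)(x_1,0)$, gives
\[
\int f\,d\mu=\frac kn,\qquad n\Var_\mu f=\int d\,f(1-f)\,d\mu .
\]
Consequently,
\[
\E(f,f)-n\Var_\mu f=\int\frac d{d-1}f(1-f)\,d\mu\le\frac n{r-1}\Var_\mu f+2\eps\,\mu(x\notin\mathcal C).
\]
By Chebyshev's inequality, $\mu(x\notin\mathcal C)\le(\frac kn-\eps)^{-2}\Var_\mu f$. Choose $r-1=\gamma\eps/(1-\eps)$. Provided that $r>2$, we then have $K\in\K_\gamma$ and
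\[
\frac{\E(f,f)}{\Var_\mu f}\le n+Q,\qquad Q:=\kappa\,\frac{1-\eps}\eps+\frac{2\eps}{(k/n-\eps)^2}.
\]

If $\kappa\le27$, take $\eps=\sqrt\kappa/32\le\frac16$. Since $k/n\ge\frac13$, this gives $Q\le35\sqrt\kappa$. If $\kappa>27$, take $\eps=\frac12-\kappa^{-1/3}$. Then $k/n-\eps\ge\frac12\kappa^{-1/3}$ and $Q\le\kappa+16\kappa^{2/3}$. In both cases $q=-p$ satisfies $Q<q<n$. In particular $\frac n{r-1}\le Q<n$, so indeed $r>2$.

We have shown that $\E(f,f)<(n+q)\Var_\mu f$. Averaging $h_K^2$ and $f$ over rotations near the identity makes $K$ and $f$ smooth, and preserves both the pinching and this strict inequality. By \eqref{eq:second}, $\D_q(K,\cdot)$ takes a negative value, so \eqref{eq:I} fails. By Lemma \ref{lem:var} it has a minimizer $L$ with $S_pL=S_pK$. Since $\D_q(K,L)<0$, we have $L\ne K$, so \eqref{eq:U} fails too.
\end{proof}

\begin{remark}\label{rem:l2g}
The local-to-global principle stated in \cite[Section 2.6]{IM} deduces \eqref{eq:U} and \eqref{eq:I}, for any $p\in(-n,1)$, from the bound $\lambda_{1,e}>n-p$ along a path joining $K$ to the ball. The following example shows that this deduction can fail for negative $p$.

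Let $n=2$ and $h_s(\theta)=1+s\cos6\theta$, $0\le s\le\eps$, and let $K_s$ be the body with support function $h_s$. In terms of $g=fh_s$, the eigenvalue equation $-\Delta_{K_s}f=\lambda f$ reads
\[
-g''-g=(\lambda-1)\big(1-36s\cos6\theta+O(s^2)\big)g .
\]
At $s=0$ the eigenvalue $\lambda_{1,e}=4$ has eigenfunctions $\cos2\theta$ and $\sin2\theta$, whose pairwise products are orthogonal to $\cos6\theta$. The first-order perturbation therefore vanishes, and $\lambda_{1,e}(-\Delta_{K_s})\ge4-Cs^2$. So the spectral hypothesis holds along the whole path for $p=-2+2C\eps^2$.

Now let $L$ be the ellipse of area $\pi$ with
\[
h_L^{-2}=\frac3{5+4\cos2\theta}=1+2\sum_{j\ge1}\Big(-\frac12\Big)^j\cos2j\theta .
\]
We have $h_\eps^3(h_\eps''+h_\eps)=1-32\eps\cos6\theta+O(\eps^2)$ and $V(K_\eps)=\pi+O(\eps^2)$. Hence $\D_{-p}(K_\eps,L)=-2\eps+O(\eps^2)<0$ for small $\eps$. Thus \eqref{eq:I} fails for $K_\eps$, and by Lemma \ref{lem:var} so does \eqref{eq:U}.

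This does not contradict the statement of the main theorem of \cite{IM}, since here $p_\gamma+2$ is of order $\eps$. It does show that for negative exponents a spectral estimate for $K$ has to be supplemented by a global argument.
\end{remark}

\end{document}
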